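# Topological invariance of geometric characteristic numbers: quasiconformal maps, uniform homeomorphisms and nonpositive curvature

Claude

*Autonomous unpublished manuscript*

## Introduction

Chern–Weil theory computes topological invariants of a closed manifold by integrating curvature. On an open manifold the same integrals may converge, but their topological meaning is no longer clear.

Let $(M,g)$ be a complete oriented $n$-manifold with bounded sectional curvature and finite volume. Let $P(M)$ be a polynomial of degree $n$ in its Pontryagin and Euler forms. The integral
$$P[M,g]:=\int_M P(M)$$
is called a *geometric characteristic number*.

Cheeger and Gromov [CG1] raised the problem of how these numbers depend on $g$. Say that $M$ has *bounded covering geometry* if its universal cover has positive injectivity radius. Under this assumption they proved that the geometric Euler number and the geometric signature are invariants of the oriented proper homotopy type [CG1, CG2].

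Their argument uses $L^2$-cohomology. It has no counterpart for the other Pontryagin numbers, which are not homotopy invariants even of closed manifolds. For closed manifolds these numbers are homeomorphism invariants, by Novikov's theorem [No]. We ask whether Novikov's theorem holds in finite volume.

We prove that it holds under geometric control and fails without it. Let $f:M\to N$ be an orientation-preserving map between manifolds as above. We show that
$$P[M]=P[N]\quad\text{for every }P \tag{1}$$
in each of the following cases:

- **(A)** $n\ge3$ and $f$ is a quasiconformal homeomorphism. Nothing is assumed about the injectivity radius of any cover (Theorem 2.2.4).
- **(B)** $M$ and $N$ have bounded covering geometry, $f$ is a homeomorphism, and the lifts of $f$ and $f^{-1}$ to the universal covers are uniformly continuous (Theorem 2.3.1).
- **(C)** $M$ and $N$ have nonpositive curvature and $f$ is a Lipschitz homotopy equivalence (Theorem 2.4.1).

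In the other direction we show:

- **(D)** Among manifolds of bounded covering geometry, a linear combination of geometric Pontryagin numbers is independent of the metric if and only if it is a multiple of the signature (Theorem 2.5.2).

The "if" part of (D) is the theorem of Cheeger and Gromov. We do not decide whether (C) extends to all proper homotopy equivalences.

For closed manifolds, (A) and (B) reduce to Novikov's theorem; see [CST] for an analytic treatment of the quasiconformal case. In the same setting (C) goes back to Mishchenko [Mi]; see also Ferry and Weinberger [FW]. Characteristic classes modulo differentials of bounded forms were studied in [Ja] and [ABW], and Rong [Ro] proved rationality of the geometric signature in dimension four. To our knowledge (A), (B), (C) and the "only if" part of (D) are new for open manifolds of finite volume.

The difficulty is that the ends are collapsed and may have infinite topological type. To obtain (1) we need a primitive of $P(M)-f^*P(N)$ that is integrable. An equality of cohomology classes gives no such estimate. The sections are arranged as follows.

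### Equivalences between Euclidean spaces

We define an open set of approximate homeomorphisms of $\mathbb R^n$, invariant under $SO(n)\times SO(n)$. By averaging, we move its compact subsets into finite-dimensional representations.

### Families of equivalences

We prove that two vector bundles related by a family of such maps have the same characteristic classes. The argument is Gromov's proof of Novikov's theorem by flat Hermitian bundles [Gr], arranged so that the required accuracy depends only on $n$.

### The transgression form

Equivariant de Rham theory turns this equality into a universal differential form. Its pull-back is a primitive of $P(M)-f^*P(N)$, with a pointwise bound that does not involve the injectivity radius.

### Invariance and non-invariance

Chapter 2 proves (A)–(D). Most of the work concerns (A), where $f$ must be examined at a variable scale. We average over a disc bundle and estimate the result by pushing its measure forward. This device appears for pull-backs of forms in Hilsum and Skandalis [HS] and, in bounded geometry, in Spessato [Sp]. The rescaling in (C) is that of [FW], and the bordism generators in (D) are Kotschick's [Ko].

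# Chapter 1. A universal transgression form

Riemannian manifolds are connected, oriented and without boundary. Cohomology has real coefficients unless otherwise indicated. We put $G:=SO(n)\times SO(n)$, and $B(\rho)$ denotes the open ball of radius $\rho$ about the origin.

## 1.1 Equivalences between Euclidean spaces

Let $\Sigma$ be a closed surface of genus two and let $Y:=\Sigma^n$. A product of closed hypersurfaces of Euclidean spaces embeds as a hypersurface of a Euclidean space. So we may fix an embedding of $Y\times[-3,3]$ in the open unit ball of $\mathbb R^{2n+1}$.

We also fix $\epsilon=\epsilon(n)\in(0,1)$ such that every ball of radius $\epsilon$ centered in $Y\times[-1,1]$ lies in $Y\times[-2,2]$.

For $\rho>0$, let $\mathcal E_\rho$ be the Banach space, with the supremum norm, of triples of continuous maps
$$\Phi:\overline B(\rho)\to\mathbb R^n,\qquad \Psi:\overline B(1)\to\mathbb R^n,\qquad H:\overline B(\rho)\times[0,1]\to\mathbb R^n$$
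with $H(\cdot,0)=H(\cdot,1)=0$. An element $(a,b)\in G$ acts isometrically, sending such a triple to $(b\Phi a^{-1},\,a\Psi b^{-1},\,aH(a^{-1}\cdot,\cdot))$.

**Definition 1.1.1.** A triple is a **$\rho$-equivalence** if the following conditions hold.

1. On the sphere $|v|=\rho$ we have $|\Phi|>1$, and $\Phi/|\Phi|$ has degree one there.
2. If $|w|\le1$, then $|\Psi(w)|<\rho$ and $|\Phi\Psi(w)-w|<\epsilon$.
3. If $|\Phi(v)|\le1$, then the path
$$\gamma_v(t):=(1-t)v+t\,\Psi\Phi(v)+H(v,t)$$
lies in $B(\rho)$ and satisfies $|\Phi(\gamma_v(t))-\Phi(v)|<\epsilon$.

We denote the set of $\rho$-equivalences by $\mathcal U_\rho$. It is $G$-invariant, so the definition makes sense between any two oriented Euclidean spaces of dimension $n$.

**Remark.** The set $\mathcal U_\rho$ is open. Indeed, suppose that a sequence of triples converges and that each violates an inequality at some point. These points have a limit point, at which the limit triple violates the same strict inequality. The degree is locally constant.

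**Lemma 1.1.2.** *Let $\mathcal K\subset\mathcal O\subset\mathcal E_\rho$, with $\mathcal K$ compact and $\mathcal O$ open. There is a bounded equivariant operator $A$ of finite rank on $\mathcal E_\rho$ such that $A\mathcal K\subset\mathcal O$.*

*The same holds with $C(\overline B(1),\mathbb R^n)$ in place of $\mathcal E_\rho$. In this case $A$ can be taken to be an integral operator with polynomial kernel.*

*Proof.* It is enough to approximate the identity uniformly on $\mathcal K$, which is bounded and equicontinuous.

On a closed ball, take the kernel $\max(0,\delta-|v-v'|)$ and normalize it to have integral one in $v'$. For small $\delta$ the associated operator is close to the identity on $\mathcal K$. Approximate the kernel uniformly by a polynomial, and average this polynomial over $SO(n)$. The resulting operator is equivariant and has finite rank.

For $H$ we use this operator in $v$, followed by piecewise linear interpolation in $t$. ∎

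**Definition 1.1.3.** Let $V$ be a finite-dimensional orthogonal representation of $G$. An invariant open set $W\subset V$ is **admissible** if there is a continuous equivariant map $W\to\mathcal U_\rho$ for some $\rho$.

**Lemma 1.1.4.** *Let $\mathcal K\subset C(\overline B(1),\mathbb R^n)$ be a compact invariant set of orientation-preserving embeddings that fix $0$. There is an equivariant operator $A$ with polynomial kernel, with image $V$, such that $A\mathcal K$ lies in an admissible cone $W\subset V\setminus\{0\}$.*

*Proof.* If $\Phi$ has no zero on the unit sphere, put
$$\nu(\Phi):=\frac{2\Phi}{\min_{|v|=1}|\Phi(v)|}.$$
For $\Phi\in\nu(\mathcal K)$, invariance of domain gives $\Phi(B(1))\supset\overline B(1)$. The map $I(\Phi):=\Phi^{-1}|_{\overline B(1)}$ is continuous and equivariant on $\nu(\mathcal K)$, and $(\Phi,I(\Phi),0)\in\mathcal U_1$.

Extend $I$ continuously to the whole Banach space by Dugundji's theorem, and average the extension over $G$. Then
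$$\mathcal O:=\{\Phi:\ (\nu\Phi,\ I(\nu\Phi),\ 0)\in\mathcal U_1\}$$
is an invariant open cone containing $\mathcal K$. Choose $A$ by Lemma 1.1.2 and put $W:=V\cap\mathcal O$. ∎

## 1.2 Families of equivalences

**Proposition 1.2.1.** *Let $E,E'$ be oriented Euclidean bundles of rank $n$ over a manifold $X$. Suppose that there is a continuous family of $\rho$-equivalences from $E_x$ to $E'_x$. Then $e(E)=e(E')$, and $p_j(E)=p_j(E')$ for $4j\le n$.*

*Proof.* By condition 1, $\Phi$ pulls the Thom class of $E'$ back to that of $E$. This gives the equality of the Euler classes.

For the Pontryagin classes it suffices to show that $L_j(E-E')=0$ for $0<4j\le n$. By the Pontryagin–Thom construction and Serre's finiteness theorem, $H_{4j}(X;\mathbb Q)$ is spanned by images of closed connected stably parallelizable manifolds. So we may assume that $X$ is such a manifold, of dimension $4j$. Since $\mathcal U_\rho$ is open, we may also assume that $\Phi$ is smooth on the disc bundle.

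Choose a bundle $E''$ and an oriented isometric trivialization $E'\oplus E''\cong X\times\mathbb R^{2n+1}$. On $D:=\{(v,u)\in E\oplus E'':|v|<\rho\}$ define
$$\phi(v,u):=\Phi(v)+u\in\mathbb R^{2n+1}.$$
By condition 1, the map $(\mathrm{pr}_X,\phi)$ is proper and has degree one over $X\times B(1)$.

By Sard's theorem, choose $a\in(-3,-2)$, $b\in(-1,1)$ and $c\in(2,3)$ such that $\phi$ is transverse to $Y\times\{a,b,c\}$. Put
$$T:=\phi^{-1}(Y\times[a,c]),\qquad Z:=\phi^{-1}(Y\times\{b\}).$$
Then $T$ is a compact manifold with boundary and $Z$ is a closed separating hypersurface in it. The dimension of $Z$ is $2l$, where $l=2j+n$. The map $\zeta:=(\mathrm{pr}_X,\phi):Z\to X\times Y$ has degree one.

Let $\mathcal X$ be the flat Hermitian bundle on $Y$ described in Appendix A. We use the same letter for its pull-backs. We claim that
$$\operatorname{im}\big(H^l(T;\mathcal X)\to H^l(Z;\mathcal X)\big)=\zeta^*H^l(X\times Y;\mathcal X). \tag{2}$$
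The right side is contained in the left side because $\zeta$ extends to $T$.

For the other inclusion, define $\psi:X\times Y\times\{b\}\to T$ by $\psi(w+u):=(\Psi(w),u)$. Its image lies in $T$ by condition 2 and the choice of $\epsilon$. By condition 3, the paths $(\gamma_v(t),u)$ form a homotopy in $T$ from the inclusion of $Z$ to $\psi\zeta$.

The $\phi$-image of each track lies in the $\epsilon$-ball about its initial point. Over this ball $\mathcal X$ is canonically trivial. Thus the identifications of coefficients are compatible, and restriction to $Z$ equals $\zeta^*\psi^*$. This proves (2).

Since $\zeta$ has degree one, $\zeta^*$ preserves the intersection form. Lemma A.1 and (2) give
$$\operatorname{sign}(Z;\mathcal X)=\operatorname{sign}(X\times Y;\mathcal X).$$
We compute both sides with formula (8) of the appendix. The right side is zero because $X\times Y$ is stably parallelizable and $j>0$. The bundle $TZ$ is stably the pull-back of $E\oplus E''$, so the left side is
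$$\pm4^n\,\langle L_j(E\oplus E''),[X]\rangle .$$
Hence $\langle L_j(E-E'),[X]\rangle=0$. ∎

## 1.3 The transgression form

We use two facts due to H. Cartan; see [GS] and [BGV, Chapter 7].

- For a $G$-manifold $W$, the complex $\Omega_G(W)=(S\mathfrak g^*\otimes\Omega(W))^G$ computes $H^*(EG\times_GW)$.
- If $Q$ is a principal $G$-bundle with connection, substituting the curvature and taking horizontal parts defines a chain map $\Omega_G(W)\to\Omega(Q\times_GW)$. It extends the Chern–Weil homomorphism.

From now on $P$ is a homogeneous invariant polynomial on $\mathfrak{so}(n)$ whose Chern–Weil form has degree $q$, with $0<q\le n$.

Let $M$ and $N$ be Riemannian $n$-manifolds with $|\sec|\le1$. Let $Q\to M\times N$ be the $G$-bundle of pairs of oriented orthonormal frames, with the product of the Levi-Civita connections. Let $f:M\to N$ be continuous and of class $W^{1,n}_{\rm loc}$.

**Definition 1.3.1.** A **comparison section** for $f$ is a continuous $W^{1,n}_{\rm loc}$ map
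$$s:M\to Q\times_GV$$
that covers $(\mathrm{id},f)$ and takes values in $Q\times_GW_0$. Here $W_0$ is a compact invariant subset of an admissible set $W\subset V$. We denote by $\nabla s$ the vertical part of the differential of $s$.

**Proposition 1.3.2.** *If $s$ is a comparison section for $f$, there is a form $\beta$ such that*
$$P(M)-f^*P(N)=d\beta,\qquad |\beta|\le C\,(1+|df|+|\nabla s|)^{q-1}.$$
*The equality holds in the sense of distributions. The constant $C$ depends only on $P$, $W$ and $W_0$.*

*Proof.* Let $P_1,P_2\in(S\mathfrak g^*)^G$ be the copies of $P$ on the two factors.

Replace $EG$ by a highly connected product of Stiefel manifolds. Then $EG\times_GW$ is a manifold with two tautological bundles of rank $n$. The equivariant map $W\to\mathcal U_\rho$ is a continuous family of $\rho$-equivalences between them. By Proposition 1.2.1, the class of $P_1-P_2$ vanishes in $H^q_G(W)$. So $P_1-P_2=d_G\tau$ for some $\tau\in\Omega^{q-1}_G(W)$.

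Let $\tau_Q$ be the associated smooth form on $Q\times_GW$. Its differential is the pull-back of $P(M)-P(N)$. Put $\beta:=s^*\tau_Q$. Pull-back by a continuous $W^{1,n}_{\rm loc}$ map commutes weakly with $d$, as one sees by mollifying in charts. This proves the equality.

Each term of $\beta$ contains $i$ curvature factors and $q-1-2i$ factors $\nabla s$. Its coefficient is bounded on the compact set $W_0$. The curvature pulled back by $(\mathrm{id},f)$ is bounded by $C(1+|df|^2)$. The estimate follows. ∎

**Corollary 1.3.3.** *Suppose that $M$ and $N$ are complete and have finite volume, and that $q=n$. Suppose that $f$ is proper of degree one, that $|df|\in L^n(M)$, and that $f$ has a comparison section with $|\nabla s|\in L^{n-1}(M)$. Then $P[M]=P[N]$.*

*Proof.* The forms $\beta$, $P(M)$ and $f^*P(N)$ are integrable. The functions $\chi_k:=\max(0,1-d(x_0,\cdot)/k)$ have compact support, and
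$$\Big|\int_M\chi_k\,\big(P(M)-f^*P(N)\big)\Big|=\Big|\int_Md\chi_k\wedge\beta\Big|\le\frac1k\|\beta\|_{L^1}.$$
Thus $P[M]=\int_Mf^*P(N)$.

By smooth approximation, $\int_Mf^*\omega=\int_N\omega$ for every smooth $n$-form $\omega$ of compact support. Apply this to cut-offs of $P(N)$ and use dominated convergence. ∎

# Chapter 2. Geometric characteristic numbers

## 2.1 Manifolds of bounded curvature

In this chapter $M$ and $N$ are complete and have bounded curvature. Rescaling a metric does not change its characteristic forms, so in Sections 2.1–2.4 we assume $|\sec|\le1$. We write $B_x(a)$ for the open ball of radius $a$ in $T_xM$.

### Local covers

We recall standard consequences of Jacobi field comparison; see [BK, Chapter 6].

On $B_x(1)$ the map $\exp_x$ is a local diffeomorphism, and the singular values of its differential lie in $[\frac12,2]$. We give $B_x(1)$ the pulled-back metric.

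If $|u|<\frac14$ and $y=\exp_xu$, there is a unique continuous map
$$j_u:B_y(\tfrac14)\to B_x(\tfrac12),\qquad j_u(0)=u,\qquad \exp_x\circ j_u=\exp_y .$$
For $a\le\frac14$ it maps $B_y(a)$ diffeomorphically onto the metric ball of radius $a$ about $u$. It satisfies $|j_u(v)|\le|u|+|v|$, and its Jacobian is bounded above and below in terms of $n$.

The exponential map of the pulled-back metric and its inverse $\log$ have uniformly bounded first derivatives on these balls. This includes covariant derivatives in the base point. If $-1\le\sec\le0$, the same bounds hold on the universal cover within any fixed radius, and every $\log_y$ is $1$-Lipschitz.

We also use Liouville's theorem in the following form. The measure $dv\,dx$ on $TM$ is preserved by the involution that sends $(x,v)$ to the reversed velocity, at time one, of the geodesic $\exp_x(tv)$.

### Centers of mass

Let $F:\widetilde M\to\widetilde N$ be a Borel map between the universal covers, equivariant for an isomorphism of the fundamental groups. Let $2\delta\le\min(1,\operatorname{inj}\widetilde M)$. Suppose that $F$ sends every ball of radius $2\delta$ into a ball of radius $\eta$.

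Assume that either $N$ has nonpositive curvature, or $\eta$ is sufficiently small compared with $\min(1,\operatorname{inj}\widetilde N)$. Following Karcher [Ka], define $F_\delta(x)$ as the center of mass of the image under $F$ of the normalized volume on the $\delta$-ball about $x$.

**Lemma 2.1.1.** *The map $F_\delta$ is equivariant and Lipschitz, and it lies within $2\eta$ of $F$.*

*Proof.* Equivariance is clear, and the center of mass stays in the ball of radius $\eta$. If $d(x,x')\le\delta$, the two measures differ in total variation by at most $C\,d(x,x')/\delta$. The mean squared distance is uniformly convex on the balls in question. So its minimum point moves by at most a constant times this total variation. ∎

## 2.2 Quasiconformal homeomorphisms

Let $n\ge3$. Let $f:M\to N$ be an orientation-preserving **$K$-quasiconformal** homeomorphism. This means that $f\in W^{1,n}_{\rm loc}$ and $|df|^n\le KJ_f$ almost everywhere. In particular
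$$\int_M|df|^n\le K\operatorname{vol}(N). \tag{3}$$
In this section $c$ and $C$ denote positive constants that depend only on $n$ and $K$.

### The lifting scale

Put $\iota:=1/100$. Let $\ell(x)$ be the largest $a\le\iota$ for which there is a continuous map
$$f_x:B_x(a)\to B_{f(x)}(\iota),\qquad f_x(0)=0,\qquad \exp_{f(x)}\circ f_x=f\circ\exp_x .$$
Such a lift is unique. By continuity of $f$, the function $\ell$ has a positive lower bound on each compact set. Define
$$r(x):=\inf_{z\in M}\Big(\ell(z)+\frac{d(x,z)}{10}\Big).$$
Then $0<r\le\ell$, and $r$ is $\frac1{10}$-Lipschitz.

**Lemma 2.2.1.** *We have $\int_Mr^{1-n}\le C\,(\operatorname{vol}M+\operatorname{vol}N)$.*

*Proof.* Fix $x$ with $r(x)<\iota/2$. Since $\ell$ is bounded below on compact sets, we can choose $z$ such that, with $l:=\ell(z)$ and $d:=d(x,z)$,
$$l+\frac d{10}\le r(x)+\frac l{10}.$$
It follows that
$$l<\iota,\qquad d+2l\le10\,r(x),\qquad r(z)\ge0.9\,l.$$
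Hence $\ell\ge r\ge0.7\,l$ on the ball of radius $2l$ about $z$.

Let $v\in B_z(2l)$, and divide the geodesic $\exp_z(tv)$, $0\le t\le1$, into four equal arcs. The image under $f$ of each arc lifts to the $\iota$-ball in the tangent space at its initial point. We join these lifts using the maps $j_u$ of $N$. The image of the whole geodesic then lifts to $B_{f(z)}(4\iota)$.

Lifts through a local homeomorphism depend continuously on the path. So $f_z$ extends to a local homeomorphism
$$F:B_z(2l)\to B_{f(z)}(4\iota).$$
By maximality of $l<\iota$, we have $\max_{|v|\le l}|F(v)|\ge\iota$.

Since $F$ is open and $F(0)=0$, the image of each sphere $S_t$ with $l<t<2l$ has diameter at least $\iota$. Morrey's inequality on $S_t$ gives
$$\iota^n\le Ct\int_{S_t}|dF|^n$$
for almost every such $t$. Integrating against $dt/t$, we obtain $\int_{B_z(2l)}|dF|^n\ge c$.

Choose $u\in T_xM$ with $\exp_xu=z$ and $|u|=d$. The map $j_u$ embeds $B_z(2l)$ in $B_x(10r(x))$. Therefore
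$$\int_{B_x(10r(x))}|df|^n(\exp_xv)\,dv\ge c.$$
So for every $x\in M$, including those with $r(x)\ge\iota/2$,
$$r(x)^{1-n}\le C+C\int_{B_x(1)}|v|^{1-n}\,|df|^n(\exp_xv)\,dv .$$
By Liouville's theorem, integrating the last integral over $M$ gives
$$\int_{B(1)}|v|^{1-n}dv\cdot\int_M|df|^n.$$
The first factor is finite, and (3) bounds the second. ∎

### The comparison section

We use two classical theorems.

- **Injectivity** [MRV]. If $n\ge3$, every $K'$-quasiregular local homeomorphism $B(1)\to\mathbb R^n$ is injective on $B(\theta)$, where $\theta=\theta(n,K')\in(0,1]$.
- **Compactness** [Vä, §§18–21]. Let $\mathcal Q$ be the set of orientation-preserving $K'$-quasiconformal embeddings $\Phi:B(2)\to\mathbb R^n$ with $\Phi(0)=0$ and $\min_{|v|=1}|\Phi(v)|=2$. Then $\mathcal Q$ is compact for locally uniform convergence.

The lifts $f_x$ are $K'$-quasiregular local homeomorphisms for the Euclidean metrics, with $K'=16^nK$. Put $\lambda:=\theta r/2$ and
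$$\varphi_x(v):=f_x(\lambda(x)v),\qquad |v|<2 .$$
In oriented orthonormal frames, $\varphi_x=\mu\Phi$ for some $\mu>0$ and $\Phi\in\mathcal Q$.

Apply Lemma 1.1.4 to the restrictions to $\overline B(1)$ of the maps in $\mathcal Q$. We obtain an operator $A$ and an admissible cone $W\subset V$. Since $A$ is equivariant, the formulas
$$a(x):=A\varphi_x,\qquad s(x):=\frac{a(x)}{|a(x)|}$$
define maps $M\to Q\times_GV$ that cover $(\mathrm{id},f)$. In every frame, $s(x)$ lies in the compact set $\{A\Phi/|A\Phi|:\Phi\in\mathcal Q\}\subset W$.

To estimate $s$ we introduce the continuous positive function
$$m(x):=\Big(\int_{B_x(\lambda(x))}|df|^n(\exp_xv)\,dv\Big)^{1/n}.$$

**Lemma 2.2.2.** *The map $s$ is a comparison section, and almost everywhere*
$$|\nabla s|\le C\Big(\frac1\lambda+\frac{|df|}m\Big). \tag{4}$$

*Proof.* Write $\varphi_x=\mu\Phi$ as above. Compactness of $\mathcal Q$ gives $|a(x)|\ge c\mu$. It also gives
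$$m(x)^n\le C\int_{B(1)}|d\varphi_x|^n\le C\operatorname{vol}\varphi_x(B(1))\le C\mu^n .$$
Thus $|a|\ge cm$. It remains to show that $a$ is continuous, belongs to $W^{1,n}_{\rm loc}$, and satisfies
$$|\nabla a|\le C\,(m/\lambda+|df|). \tag{5}$$

Fix $x_0$ and put $F:=f_{x_0}$. We work in the local covers at $x_0$ and $f(x_0)$. Choose orthonormal frames whose covariant derivatives vanish at these two points. For $x$ near $x_0$, uniqueness of lifts gives $a(x)=S(x,F(x))$, where
$$S(x,y):=A\big[\,v\mapsto\log_yF(\exp_x\lambda(x)v)\,\big].$$
The function $S$ is $C$-Lipschitz in $y$.

The point $\exp_x\lambda(x)v$ depends on $x$ in a $C$-Lipschitz way. For fixed $x$ it is a diffeomorphism in $v$, with Jacobian comparable to $\lambda(x)^n$. Since $A$ has a bounded kernel, differentiation under the integral gives
$$|\partial_xS|\le C\lambda(x)^{-n}\int_{B_x(\lambda(x))}|df|(\exp_xv)\,dv\le C\,\frac{m(x)}{\lambda(x)} .$$
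The differentiation is justified by approximating $F$ by smooth maps, uniformly and in $W^{1,1}$. The last step is Hölder's inequality.

So $S$ is Lipschitz near $(x_0,f(x_0))$. Hence $a$ is continuous and of class $W^{1,n}$ near $x_0$, and its ordinary derivative satisfies (5).

The connection terms are $o(1)(1+|df|)$ as $x\to x_0$. They are absorbed in (5) on a sufficiently small neighborhood of $x_0$. ∎

**Lemma 2.2.3.** *We have $\int_M(|df|/m)^{n-1}\le C\int_M\lambda^{1-n}$.*

*Proof.* Put $h:=|df|/m$ and $D_x:=B_x(\lambda(x)/4)$.

If $v\in D_x$ and $y=\exp_xv$, then $\lambda(y)\ge\lambda(x)/2$. So $j_v(B_y(\lambda(y)))$ contains $D_x$, and
$$m(y)^n\ge c\int_{D_x}|df|^n\circ\exp_x .$$
It follows that $\int_{D_x}h^n\circ\exp_x\le C$. By Hölder's inequality,
$$\lambda(x)^{-n}\int_{D_x}h^{n-1}\circ\exp_x\le C\lambda(x)^{1-n}. \tag{6}$$

By Liouville's theorem, the integral over $M$ of the left side of (6) is
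$$\int_Mh(y)^{n-1}\Big(\int_{\{w\in T_yM:\ 4|w|<\lambda(\exp_yw)\}}\lambda(\exp_yw)^{-n}\,dw\Big)dy .$$
For $|w|<\lambda(y)/8$ we have $\lambda(y)/2\le\lambda(\exp_yw)\le2\lambda(y)$. So the inner integral is at least $c$, and the lemma follows. ∎

### Quasiconformal invariance

**Theorem 2.2.4.** *Let $M$ and $N$ be complete manifolds of dimension $n\ge3$ with bounded sectional curvature and finite volume. If there is an orientation-preserving quasiconformal homeomorphism $M\to N$, then $P[M]=P[N]$ for every $P$ of degree $n$.*

*Proof.* By (3), $|df|\in L^n$. By Lemmas 2.2.1–2.2.3, $f$ has a comparison section with $|\nabla s|\in L^{n-1}$. Apply Corollary 1.3.3. ∎

**Remark.** If $f$ is bi-Lipschitz, then $\ell$, $r$ and $m$ have positive lower bounds, so $\nabla s$ is bounded by (4). Proposition 1.3.2 then shows that $P(M)-f^*P(N)$ has a bounded primitive in every degree. This needs no assumption on volume or injectivity radius.

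## 2.3 Uniform homeomorphisms

**Theorem 2.3.1.** *Let $M$ and $N$ be complete, with bounded sectional curvature, finite volume and bounded covering geometry. Let $f:M\to N$ be an orientation-preserving homeomorphism. Suppose that its lift $\tilde f$ to the universal covers is uniformly continuous, and so is $\tilde f^{-1}$. Then $P[M]=P[N]$ for every $P$ of degree $n$.*

*Proof.* For a sufficiently small constant $\lambda>0$, the maps
$$\varphi_x(v):=\log_{\tilde f(x)}\tilde f(\exp_x\lambda v),\qquad |v|\le1,\quad x\in\widetilde M,$$
are embeddings that fix $0$. They and their inverses have a common modulus of continuity.

Write these maps in all oriented orthonormal frames, and let $\mathcal K$ be the closure of the resulting set. By the Arzelà–Ascoli theorem, $\mathcal K$ is a compact invariant set of orientation-preserving embeddings. Choose $A$ and $W$ by Lemma 1.1.4, and let $W_0\subset W$ be a compact invariant neighborhood of $A\mathcal K$.

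By Lemma 2.1.1, the equivariant Lipschitz maps $\tilde f_\delta$ converge uniformly to $\tilde f$ as $\delta\to0$. Define $\varphi^\delta_x$ by the same formula, with $\tilde f_\delta$ in place of $\tilde f$. After parallel transport from $\tilde f_\delta(x)$ to $\tilde f(x)$, we have $\varphi^\delta_x\to\varphi_x$ uniformly in $x$.

So for a fixed small $\delta$, the section $s(x):=A\varphi^\delta_x$ takes values in $W_0$. Its covariant derivative is bounded, because $\tilde f_\delta$ is Lipschitz.

The map $\tilde f_\delta$ descends to a Lipschitz map $M\to N$ that is properly homotopic to $f$. The section $s$ descends to a comparison section for it. Apply Corollary 1.3.3. ∎

## 2.4 Nonpositive curvature

A Lipschitz map $f:M\to N$ is a **Lipschitz homotopy equivalence** if there are a Lipschitz map $h:N\to M$ and Lipschitz homotopies from the identities to $hf$ and to $fh$. Such a map is a proper homotopy equivalence, so its degree is $\pm1$.

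**Theorem 2.4.1.** *Let $M$ and $N$ be complete $n$-manifolds with $-1\le\sec\le0$. Let $f:M\to N$ be a Lipschitz homotopy equivalence of degree one. Then $P(M)-f^*P(N)$ has a bounded primitive for every $P$. If the volumes are finite and $P$ has degree $n$, then $P[M]=P[N]$.*

*Proof.* **Step 1: lifts.** Choose a lift $\tilde f$. Lift the homotopy from $\mathrm{id}_M$ to $hf$ to a homotopy $\Theta$ that starts at the identity of $\widetilde M$. It ends at $\tilde h\tilde f$ for a lift $\tilde h$ of $h$. All these maps are equivariant once the fundamental groups are identified by $\tilde f$.

The tracks of $\Theta$ have bounded length. So $\tilde f\tilde h$ moves the points of $\tilde f(\widetilde M)$ by a bounded amount. Up to a deck transformation, $\tilde f\tilde h$ is the end of the lifted homotopy from $\mathrm{id}_N$ to $fh$. Hence every point of $\widetilde N$ is within bounded distance of $\tilde f(\widetilde M)$.

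Since $\tilde f\tilde h$ is Lipschitz, it moves all points by a bounded amount. Thus $\tilde f$ is a quasi-isometry of degree one, and for some $D>0$
$$d(\tilde f\tilde h(y),y)\le D,\qquad d(\tilde f\Theta(x,t),\tilde f(x))\le D .$$

**Step 2: rescaling.** Put $R:=2D/\epsilon$. For $x\in\widetilde M$ and $y=\tilde f(x)$, define on the whole tangent spaces
$$\Phi_x(v):=R^{-1}\log_y\tilde f(\exp_xv),\qquad \Psi_x(w):=\log_x\tilde h(\exp_yRw),$$
$$\gamma_{x,v}(t):=\log_x\Theta(\exp_xv,t).$$
The path $\gamma_{x,v}$ joins $v$ to $\Psi_x\Phi_x(v)$. Since $\log_y$ is $1$-Lipschitz,
$$|\Phi_x\Psi_x(w)-w|\le\frac\epsilon2,\qquad |\Phi_x(\gamma_{x,v}(t))-\Phi_x(v)|\le\frac\epsilon2. \tag{7}$$

Since $\tilde f$ is a quasi-isometry, there is $\rho$, independent of $x$, such that $|\Phi_x(v)|\ge2$ for $|v|\ge\rho$. On the sphere of radius $\rho$, the map $\Phi_x/|\Phi_x|$ has degree one.

Put $H_x(v,t):=\gamma_{x,v}(t)-(1-t)v-t\Psi_x\Phi_x(v)$. Let $\sigma(x)$ be the restriction of $(\Phi_x,\Psi_x,H_x)$ to the balls of Definition 1.1.1.

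By (7), the points considered in conditions 2 and 3 have $\Phi_x$-image of norm less than $2$. They therefore lie in $B(\rho)$. So $\sigma(x)$ is a $\rho$-equivalence.

**Step 3: compactness.** On every fixed ball, the maps $\Phi_x,\Psi_x,\gamma_x$ are uniformly bounded and uniformly Lipschitz. The endpoint conditions, the inequalities (7), the lower bound on $|\Phi_x|$ and the degree all pass to locally uniform limits.

Hence the triples $\sigma(x)$, written in all frames, have compact closure $\mathcal K\subset\mathcal U_\rho$. By Lemma 1.1.2, choose $A$ with $A\mathcal K\subset\mathcal U_\rho$. The set $W:=\operatorname{im}A\cap\mathcal U_\rho$ is admissible.

The derivative bounds of Section 2.1 show that $\sigma$ is uniformly Lipschitz along curves, in parallel frames and for the supremum norm. So $s:=A\sigma$ descends to a comparison section with $\nabla s$ bounded. Apply Proposition 1.3.2 and Corollary 1.3.3. ∎

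**Corollary 2.4.2.** *Let $M$ and $N$ be complete $n$-manifolds of finite volume with $-1\le\sec\le0$. Suppose that there is a quasi-isometry $\widetilde M\to\widetilde N$ that is equivariant for an isomorphism of the fundamental groups. Then, for a suitable orientation of $N$, all geometric characteristic numbers of $M$ and $N$ agree.*

*Proof.* The actions are free. Using Borel partitions of fundamental domains into small sets, we may replace the quasi-isometry by a Borel equivariant one and choose a Borel equivariant quasi-inverse.

Lemma 2.1.1 makes both maps Lipschitz. Their compositions are at bounded distance from the identities. By convexity of the distance, the geodesic homotopies to the identities are Lipschitz, and they are equivariant. Apply Theorem 2.4.1. ∎

## 2.5 Dependence on the metric

Let $n=4k$. The next lemma is due to Kotschick [Ko]; we include its short proof.

**Lemma 2.5.1.** *If a Pontryagin polynomial $P$ of degree $n$ is not a multiple of $L_k$, there is a smooth bundle $E\to S^4$, with closed connected oriented fiber, such that $P[E]\ne0$.*

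*Proof.* For $j\ge2$, let $\xi$ be a complex bundle of rank $2j-1$ on $S^4$ whose class $z=c_2(\xi)$ is a generator. Let $X_j:=\mathbb P(\xi)$ and $y:=c_1(\mathcal O(1))$.

The tangent bundle of $X_j$ is stably $\xi\otimes\mathcal O(1)$, and $y^{2j-1}+zy^{2j-3}=0$. The $j$-th power sum of its Pontryagin roots is therefore
$$(2j-1)y^{2j}-2\binom{2j}2zy^{2j-2}=-(2j-1)(2j+1)\,zy^{2j-2}\ne0 .$$
By Thom's theorem [MS], the manifolds $\mathbb{CP}^2,X_2,X_3,\dots$ are polynomial generators of the rational oriented bordism ring.

Every monomial of dimension $n$ other than $(\mathbb{CP}^2)^k$ fibers over $S^4$, and so has signature zero [CHS]. These monomials span a hyperplane, which must be the kernel of the signature. Thus $P$ is nonzero on one of them. ∎

**Theorem 2.5.2.** *Let $P$ be a Pontryagin polynomial of degree $n$ that is not a multiple of $L_k$. There are an $n$-manifold $M$, a number $\alpha\ne0$ and metrics $g_c$ on $M$, for $c\in\mathbb Z$, such that*
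$$P[M,g_c]=c\,\alpha .$$
*Each $g_c$ is complete, with bounded curvature, finite volume and bounded covering geometry. Any two of the manifolds $(M,g_c)$ are isometric outside compact sets.*

*Proof.* Let $E\to S^4$ be as in Lemma 2.5.1, with fiber $F$, and put $\alpha:=P[E]$. Fix a closed disc $D\subset T^2$ and a point $p\notin D$.

Choose a smooth map $u_c:T^2\times T^2\to S^4$ of degree $c$ that is constant outside $D\times T^2$. Put $E_c:=u_c^*E$. The natural map $E_c\to E$ has degree $c$. It preserves the stable tangent bundles, because $T^4$ and $S^4$ are stably parallelizable. So $P[E_c]=c\alpha$.

Regard $E_c$ as a bundle over the first torus, with fiber $F':=T^2\times F$. It is trivialized outside $D$. Give $E_c$ a metric that is a fixed product near the fiber over $p$.

Let $M_c$ be the complement of that fiber. Near $p$, modify the metric of the surface factor so that it ends in a fixed hyperbolic cusp. The resulting metric $g_c$ is complete and has bounded curvature and finite volume.

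On a Riemannian product of a surface with $F'$, the Pontryagin forms are pulled back from $F'$. Since $\dim F'=n-2$, the form $P$ vanishes there, both before and after the modification. Hence
$$P[M_c,g_c]=P[E_c]=c\alpha .$$

The surface $T^2\setminus\{p\}$ deformation retracts onto a wedge of circles disjoint from $D$. So the bundle $M_c\to T^2\setminus\{p\}$ is trivial. Every $M_c$ is therefore diffeomorphic, preserving orientation, to
$$M:=(T^2\setminus\{p\})\times F'.$$

The fundamental group $\mathbb Z\times\pi_1F'$ of the end injects into $\pi_1M$. So the end lifts to products of a horodisc with $\widetilde{F'}$. The rest of $M$ is compact, so the universal cover has positive injectivity radius. ∎

Together with the theorem of Cheeger and Gromov on the signature, this proves (D).

**Corollary 2.5.3.** *The manifolds $(M,g_c)$ with $c\ge0$ are diffeomorphic and have isometric ends, but no two of them are quasiconformally homeomorphic.*

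*Proof.* By Theorem 2.2.4, $|P[M,g_c]|=c|\alpha|$ is a quasiconformal invariant. ∎

# Appendix A. Signatures with flat coefficients

Let $\mathcal X$ be a flat complex bundle with a parallel nondegenerate Hermitian form, over a closed oriented manifold $Z$ of dimension $2l$. The cup product, multiplied by $i$ when $l$ is odd, is a nondegenerate Hermitian form on $H^l(Z;\mathcal X)$. We denote its signature by $\operatorname{sign}(Z;\mathcal X)$.

Split $\mathcal X=\mathcal X^+\oplus\mathcal X^-$ into positive and negative subbundles. The twisted signature theorem (see [Lu]) states that
$$\operatorname{sign}(Z;\mathcal X)=\pm\sum_k2^k\,\big\langle L(Z)\,\mathrm{ch}_k(\mathcal X^+-\mathcal X^-),[Z]\big\rangle .$$

A Fuchsian representation $\pi_1\Sigma\to SU(1,1)$ gives a flat Hermitian bundle on the genus two surface $\Sigma$. Its positive and negative parts are line bundles of opposite degrees $\pm1$. Let $\mathcal X$ be its $n$-fold exterior tensor power on $Y=\Sigma^n$. Then $\mathrm{ch}(\mathcal X^+-\mathcal X^-)=\pm2^n\omega_Y$, where $\omega_Y$ is the orientation class.

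So for any map $\kappa:Z\to Y$ with $\dim Z=4j+2n$,
$$\operatorname{sign}(Z;\kappa^*\mathcal X)=\pm4^n\,\langle L_j(Z)\,\kappa^*\omega_Y,[Z]\rangle . \tag{8}$$

The following lemma goes back to Novikov; see [Gr] for flat coefficients.

**Lemma A.1.** *Let $T$ be a compact oriented $(2l+1)$-manifold with a flat Hermitian bundle $\mathcal X$. Suppose that a closed hypersurface $Z$ in its interior divides it into $T_-$ and $T_+$. Then $\operatorname{sign}(Z;\mathcal X)$ equals the signature of the form restricted to*
$$I:=\operatorname{im}\big(H^l(T;\mathcal X)\to H^l(Z;\mathcal X)\big).$$

*Proof.* Let $I_\pm$ be the image of $H^l(T_\pm;\mathcal X)$ in $H^l(Z;\mathcal X)$. The Mayer–Vietoris sequence gives $I=I_+\cap I_-$.

By Lefschetz duality, the image of $H^l(T_\pm;\mathcal X)$ in $H^l(\partial T_\pm;\mathcal X)$ is its own orthogonal complement. A class in $I_\pm^\perp$, extended by zero to the other boundary components, therefore lies in this image. Hence $I_\pm^\perp\subset I_\pm$, and $I_\pm^\perp$ is isotropic.

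Pull the form on $I^\perp=I_+^\perp+I_-^\perp$ back to $I_+^\perp\oplus I_-^\perp$. The map $(x,y)\mapsto(x,-y)$ reverses its sign, so its signature is zero. For a nondegenerate Hermitian form, the total signature is the sum of the signatures on $I$ and on $I^\perp$. This proves the lemma. ∎
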